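\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Rt}{\widetilde R}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}[2]{F\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title{Independent sets, Bruhat intervals, and $R$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which polynomials occur as Kazhdan--Lusztig $\Rt$-polynomials.

First, we show that the independence polynomial of every bipartite graph is a normalized $\Rt$-polynomial of a symmetric group. Brenti conjectured that $\Rt$-polynomials are log-concave, and Gaetz recently found counterexamples. We deduce that they are not even unimodal: they can have arbitrarily many peaks, and any limit shape. We also disprove Brenti's conjecture that the coefficients of $R$-polynomials are bounded by binomial coefficients.

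Second, we show that in every Coxeter group the coefficients of an $\Rt$-polynomial are the face numbers of a simplicial complex. When the group is allowed to vary, the resulting inequalities characterize these polynomials up to constants depending only on the number of terms.
\end{abstract}

\maketitle

\section{Introduction}

The $R$-polynomials of Kazhdan and Lusztig~\cite{KL} determine the Kazhdan--Lusztig polynomials, and for Weyl groups they count the points of open Richardson varieties~\cite{Deo}. A change of variable turns them into the $\Rt$-polynomials, whose coefficients are nonnegative~\cite{Deo,Dyer}. Polo~\cite{Polo} showed that every polynomial with nonnegative integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial of a symmetric group. The $R$-polynomials were expected to be much more rigid. In 1998, Brenti proposed that the nonzero coefficients of $\Rt$-polynomials of symmetric groups are log-concave, hence unimodal~\cite[Conjecture~7.1]{Bre_DM}, and that the coefficients of $R$-polynomials are bounded by binomial coefficients~\cite[Problem~5.2]{Bre_bounds}. He later extended the first conjecture to all finite Coxeter groups, as a step towards characterizing $R$-polynomials~\cite{Bre_open}. Gaetz~\cite{Gaetz} has now disproved log-concavity by explicit examples in $S_{14}$ and in type $H_4$. His examples are unimodal. To our knowledge, both unimodality and the binomial bound have remained open.

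Our approach comes from the work of Galashin--Lam~\cite{GL_plabic} on plabic links. They observed that removing a leaf from a quiver gives a three-term recurrence for the point count of its cluster variety, and that for plabic graphs this recurrence is the HOMFLY skein relation. For an acyclic quiver, the point count is the independence polynomial of the underlying graph after a change of variable~\cite[Proposition~3.9]{LS2}. The $R$-polynomials satisfy a recurrence of the same form. We use it in the opposite direction: we start with a graph and build a pair of permutations for which the recurrence enumerates the independent sets of that graph. Quivers of plabic graphs are planar, whereas the graphs that we need contain large complete bipartite subgraphs. The main new ingredient is a construction with no planarity restriction.

In the first part of the paper, we realize every bipartite graph in a symmetric group (Theorem~\ref{thm:main}), and we answer both of the remaining questions in the negative (Theorems~\ref{thm:shape} and~\ref{thm:binomial}). In the second part, we find constraints that do hold in all Coxeter groups, namely the Kruskal--Katona inequalities, and show that they are nearly sufficient (Theorem~\ref{thm:Coxeter} and Corollary~\ref{cor:char}). The proofs are elementary and do not use cluster algebras or links.

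\section{Main results}

Let $W$ be a Coxeter group with length function $\ell$ and Bruhat order $\leq$. For $u,v\in W$, put $\ell(u,v):=\ell(v)-\ell(u)$. If $u\leq v$, then $\Rt_{u,v}(z)$ is monic of degree $\ell(u,v)$, and all of its exponents have the same parity. We may therefore define $F_{u,v}(t)$ by
\begin{equation}\label{eq:F_dfn}
 \Rt_{u,v}(z)=z^{\ell(u,v)}F_{u,v}(z^{-2}),\quad\text{or equivalently,}\quad
 R_{u,v}(q)=(q-1)^{\ell(u,v)}F_{u,v}\!\left(\frac{q}{(q-1)^2}\right).
\end{equation}
Thus $F_{u,v}(t)=1+a_1t+a_2t^2+\cdots$ lists the nonzero coefficients of $\Rt_{u,v}$, starting from the top. We set $F_{u,v}:=0$ if $u\not\leq v$.

\subsection{Bipartite graphs}
All graphs are finite and simple. The \emph{independence polynomial} of a graph $G$ is $I(G;t):=\sum_S t^{|S|}$, where $S$ runs over the sets of pairwise non-adjacent vertices.

\begin{theorem}\label{thm:main}
Let $G$ be a bipartite graph with parts $X$ and $Y$, and let $m:=\max(|X|,2)$ and $n:=\max(|Y|,2)$. There are explicit permutations $u\leq v$ in $S_{4mn}$ such that
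\[
 F_{u,v}(t)=I(G;t).
\]
If $|X|,|Y|\geq2$, then $\ell(u,v)=4mn+|E(G)|$.
\end{theorem}

The permutations are given in~\eqref{eq:uv}. Our running example is the $4$-cycle, for which $I(G;t)=1+4t+2t^2$ and
\begin{equation}\label{eq:running}
\begin{aligned}
 u&=[4,12,7,1,15,9,3,11,6,14,8,2,16,10,5,13],\\
 v&=[7,15,13,14,5,6,1,9,8,16,11,12,3,4,2,10].
\end{aligned}
\end{equation}
The theorem gives $\Rt_{u,v}(z)=z^{20}+4z^{18}+2z^{16}$.

\begin{remark}
An unpublished result of Lam and Speyer, reported in~\cite[Section~9.7]{GL_plabic}, states that every tree is the quiver of a reduced plabic graph. That result is the closest precursor of Theorem~\ref{thm:main} known to us. We do not use it.
\end{remark}

\subsection{Two conjectures of Brenti}
For $u\leq v$ with $F_{u,v}=\sum_k a_kt^k$, let $K_{u,v}$ be the random variable which takes the value $k$ with probability $a_k/F_{u,v}(1)$.

\begin{theorem}\label{thm:shape}
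The nonzero coefficients of $\Rt$-polynomials of symmetric groups need not be unimodal. More precisely, the following hold.
\begin{enumerate}
\item For each $r\geq1$, there are permutations $u\leq v$ and indices $i_0<j_1<i_1<\dots<j_r<i_r$ such that $r\,a_{j_p}<\min(a_{i_{p-1}},a_{i_p})$ for $p=1,\dots,r$.
\item Every probability measure on $\R$ is a weak limit of laws of random variables $\alpha K_{u,v}+\beta$, where $u\leq v$ are permutations, $\alpha>0$, and $\beta\in\R$.
\end{enumerate}
\end{theorem}

The existence of bipartite graphs whose independence polynomials have many peaks is due to Bhattacharyya and Kahn~\cite{BK}, and we adapt their construction. See Section~\ref{sec:explicit} for an explicit non-unimodal $\Rt$-polynomial.

Brenti's second conjecture states that $|[q^k]R_{u,v}(q)|\leq\binom{\ell(u,v)}{k}$ for all $k$ and all $u\leq v$. Kobayashi~\cite[Proposition~4.12 and Remark~4.13]{Kob} proved the analogous bound for the expansion in powers of $q-1$, and recorded the conjecture itself as open. It fails by an exponential factor.

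\begin{theorem}\label{thm:binomial}
There are a constant $c>1$ and pairs of permutations $u\leq v$, with $\ell=\ell(u,v)$ arbitrarily large, such that for some $0\leq k\leq\ell$,
\[
 \bigl|[q^k]R_{u,v}(q)\bigr|\geq c^{\ell}\binom{\ell}{k}.
\]
One such pair lies in $S_{1296}$.
\end{theorem}

Theorem~\ref{thm:main} also shows that $R$-polynomials are hard to compute.

\begin{corollary}\label{cor:hard}
Computing $\Rt_{u,v}(1)$ from $u,v\in S_N$ is $\#\mathrm P$-complete. For each fixed integer $q\geq2$, computing $R_{u,v}(q)$ is $\#\mathrm P$-hard under Turing reductions.
\end{corollary}

\subsection{Arbitrary Coxeter groups}
The \emph{face polynomial} of a finite simplicial complex $\Delta$ is $\sum_{\sigma\in\Delta}t^{|\sigma|}$.

\begin{theorem}\label{thm:Coxeter}\
\begin{enumerate}
\item For any $u\leq v$ in any Coxeter group, $F_{u,v}$ is the face polynomial of a simplicial complex.
\item For any graph $G$, there is an element $v$ of a right-angled Coxeter group such that $F_{e,v}=I(G;t)$.
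\end{enumerate}
\end{theorem}

Part~(2) is much easier than Theorem~\ref{thm:main}, since the group may be infinite and may be modeled on $G$. The two parts together come close to describing all $\Rt$-polynomials.

\begin{corollary}\label{cor:char}
For each $d\geq1$, there is a constant $C_d$ with the following property. Let $F=1+a_1t+\dots+a_dt^d$ have positive integer coefficients.
\begin{enumerate}
\item If $F=F_{u,v}$ in some Coxeter group, then $a_k^{1/k}\geq a_{k+1}^{1/(k+1)}$ for all $1\leq k<d$.
\item If $a_k^{1/k}\geq C_d\,a_{k+1}^{1/(k+1)}$ for all $1\leq k<d$, then $F=F_{u,v}$ in some Coxeter group.
\end{enumerate}
\end{corollary}

In particular, for any positive integers $c_1,\dots,c_d$, the polynomial $1+M(c_1t+\dots+c_dt^d)$ occurs for all sufficiently large integers $M$. This is an analog of Polo's theorem.

\section{Bruhat combinatorics}

This section collects the standard facts that we need. All of them can be found in, or read off from, \cite[Sections~2.1, 5.1, and~5.3]{BB}.

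\subsection{The recurrence}
We have $F_{e,e}=1$ and $F_{u,e}=0$ for $u\neq e$. If $s$ is a simple reflection with $vs<v$, then for every $u\in W$,
\begin{equation}\label{eq:rec}
 F_{u,v}=\begin{cases}
 F_{us,vs},&\text{if $us<u$,}\\
 F_{u,vs}+t\,F_{us,vs},&\text{if $us>u$.}
 \end{cases}
\end{equation}
Moreover, $F_{u,v}=F_{u^{-1},v^{-1}}$, so the same recurrence holds for left multiplication. If $u\leq v$ and $\ell(u,v)\leq2$, then $F_{u,v}=1$.

\begin{remark}
Under the substitution~\eqref{eq:F_dfn}, the second case of~\eqref{eq:rec} has the same form as the relation $R(Q;q)=(q-1)R(Q';q)+qR(Q'';q)$ of~\cite[Section~5.4]{GL_plabic}. It also has the same form as the deletion relation $I(G)=I(G-x)+t\,I(G-N[x])$, where $N[x]$ consists of a vertex $x$ and its neighbors.
\end{remark}

\begin{lemma}\label{lem:boolean}
If $v$ has a reduced word with no repeated letters, then $F_{u,v}=1$ for all $u\leq v$.
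\end{lemma}
\begin{proof}
Let $s$ be the last letter of the word. If $us>u$, then $us\not\leq vs$, because $s$ does not occur in a reduced word for $vs$. So in both cases of~\eqref{eq:rec}, $F_{u,v}$ equals $F_{u',vs}$ for some $u'$. By induction, $F_{u,v}\in\{0,1\}$.
\end{proof}

\subsection{Two-row arrays}
We write permutations in one-line notation, so that right multiplication permutes positions. We record a pair $u,v\in S_N$ as a $2\times N$ array with top row $u$ and bottom row $v$. Two columns are \emph{concordant} if their top entries are in the same relative order as their bottom entries. We use four rules.
\begin{enumerate}
\item[(R1)] Exchanging two adjacent concordant columns changes neither $F_{u,v}$ nor $\ell(u,v)$.
\item[(R2)] For two adjacent columns with $a<b$ and $a'<b'$, and with all other columns held fixed,
\[
 \FF{a&b}{b'&a'}=\FF{a&b}{a'&b'}+t\,\FF{b&a}{a'&b'}.
\]
The first array on the right has $\ell(u,v)$ one less than the array on the left.
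\item[(R3)] If, for some $i$ and $\theta$, the first $i$ columns contain fewer entries $\leq\theta$ in the top row than in the bottom row, then $F_{u,v}=0$.
\item[(R4)] For direct sums, $F_{u\oplus u',v\oplus v'}=F_{u,v}F_{u',v'}$.
\end{enumerate}
Rules (R1) and (R2) restate~\eqref{eq:rec}. Rule (R3) is the rank criterion for the Bruhat order~\cite[Theorem~2.1.5]{BB}. Rule (R4) follows from~\eqref{eq:rec} by induction.

\section{From bipartite graphs to permutations}

Here we prove Theorem~\ref{thm:main}. Each pair $(x,y)\in X\times Y$ is given a $4\times4$ block, which records whether $x$ and $y$ are adjacent. We then tie together the blocks containing a given $x\in X$ by right multiplication, and the blocks containing a given $y\in Y$ by left multiplication. The design was suggested by the way cycles propagate in the 3D plabic graphs of~\cite{GLSBS}.

\subsection{Splitting a transposition}
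The two left-hand sides in the next lemma differ by one transposition in the top row, while the two right-hand sides differ by two.

\begin{lemma}\label{lem:split}
Consider four consecutive columns of an array, with all other columns held fixed. Suppose that $a,b,a',b'\leq\theta<c,d,c',d'$, that $a<b$, and that $c<d$. Suppose also that to the left of these columns, the two rows have equally many entries $\leq\theta$. Then
\begin{align}
 \FF{b&a&d&c}{c'&a'&d'&b'}&=\FF{a&b&c&d}{a'&b'&c'&d'},\label{eq:off}\\
 \FF{b&d&a&c}{c'&a'&d'&b'}&=\FF{b&a&d&c}{a'&b'&c'&d'}.\label{eq:on}
\end{align}
In~\eqref{eq:off}, the array on the right has $\ell(u,v)$ one less than the array on the left.
\end{lemma}
\begin{proof}
On the left-hand side of~\eqref{eq:off}, the first two columns are concordant, and so are the last two. Exchanging both pairs and applying (R2) in the middle gives
\[
 \FF{a&b&c&d}{a'&c'&b'&d'}=\FF{a&b&c&d}{a'&b'&c'&d'}+t\,\FF{a&c&b&d}{a'&b'&c'&d'}.
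\]
The last term vanishes by (R3), applied after the second column. This proves~\eqref{eq:off} and the statement about lengths.

For~\eqref{eq:on}, apply (R2) to the first two columns and then to the last two:
\begin{align*}
 \FF{b&d&a&c}{c'&a'&d'&b'}&=\FF{b&d&a&c}{a'&c'&d'&b'}+t\,\FF{d&b&a&c}{a'&c'&d'&b'},\\
 \FF{b&d&a&c}{a'&c'&d'&b'}&=\FF{b&d&a&c}{a'&c'&b'&d'}+t\,\FF{b&d&c&a}{a'&c'&b'&d'}.
\end{align*}
The two terms with a factor of $t$ vanish by (R3), applied after the first and the third column, respectively. In the remaining array the middle columns are concordant, and exchanging them gives~\eqref{eq:on}.
\end{proof}

\subsection{Adding a vertex}
A \emph{window} is a set of $2h$ consecutive positions, where $h\geq2$. To a window we attach three permutations $A,B,D\in S_N$ which fix all positions outside it. They are defined by their right action: if $w$ has entries $a_1,b_1,\dots,a_h,b_h$ in the window, then the entries there are
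\begin{align*}
 &b_{h-1},\dots,b_1,\ a_1,b_h,\ a_2,\dots,a_h &&\text{for $wA$},\\
 &a_h,\dots,a_2,\ b_h,a_1,\ b_1,\dots,b_{h-1} &&\text{for $wB$},\\
 &b_1,a_1,\ b_2,a_2,\ \dots,\ b_h,a_h &&\text{for $wD$}.
\end{align*}

\begin{definition}
Let $p,w\in S_N$ have entries $a_1,b_1,\dots,a_h,b_h$ and $a'_1,b'_1,\dots,a'_h,b'_h$ in a window. The pair $(p,w)$ is \emph{adapted} to the window if $[N]$ can be partitioned into intervals $V_1<\dots<V_h$, called \emph{bands}, such that for each $j$:
\begin{itemize}
\item $a_j,b_j,a'_j,b'_j\in V_j$ and $a_j<b_j$;
\item to the left of the window, $p$ and $w$ have equally many entries in $V_j$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:vertex}
If $(p,w)$ is adapted to a window of size $2h$, then
\[
 F_{pA,wB}=F_{p,w}+t\,F_{pD,w}\qquad\text{and}\qquad \ell(pA,wB)=\ell(p,w)+h.
\]
\end{proposition}
\begin{proof}
For $1\leq j\leq h$, let $Z_j$ be the array which agrees with $(p,w)$ outside the window, and inside it is
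\[
\left[\begin{array}{ccccc|ccc|cc|ccc}
 a_1&b_1&\cdots&a_{j-1}&b_{j-1}& b_{h-1}&\cdots&b_j& a_j&b_h& a_{j+1}&\cdots&a_h\\
 a'_1&b'_1&\cdots&a'_{j-1}&b'_{j-1}& a'_h&\cdots&a'_{j+1}& a'_j&b'_h& b'_j&\cdots&b'_{h-1}
\end{array}\right].
\]
The four groups have $2j-2$, $h-j$, $2$, and $h-j$ columns. Let $Z_j^*$ be obtained from $Z_j$ by exchanging, in the top row, $a_i$ with $b_i$ for all $i<j$, and $a_j$ with $b_h$. Thus $Z_h=(p,w)$ and $Z_h^*=(pD,w)$.

Since $h\geq2$, we have $a_1<b_h$ and $a'_1<b'_h$. Applying (R2) to the two middle columns of the window gives
\[
 F_{pA,wB}=F(Z_1)+t\,F(Z_1^*).
\]
It remains to show that $F(Z_j)=F(Z_{j+1})$ and $F(Z_j^*)=F(Z_{j+1}^*)$ for $j<h$.

Take the two columns of the third group together with their two neighbors, and set
\[
 (a,b,c,d):=(a_j,b_j,a_{j+1},b_h),\quad (a',b',c',d'):=(a'_j,b'_j,a'_{j+1},b'_h),\quad \theta:=\max V_j.
\]
We have $a<b$ and $c<d$, also when $j+1=h$. Each column of the first group has both entries $\leq\theta$. Each remaining column of the second group has both entries $>\theta$. To the left of the window, the two rows have equally many entries $\leq\theta$. Hence Lemma~\ref{lem:split} applies, with~\eqref{eq:off} for $Z_j$ and~\eqref{eq:on} for $Z_j^*$.

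The first two of the four resulting columns have all entries in $V_j$. They are therefore concordant with the remaining columns of the second group, and by (R1) we may move them to the left past those columns. This produces $Z_{j+1}$ and $Z_{j+1}^*$, as required.

Finally, the length difference drops by one from $(pA,wB)$ to $Z_1$, and by one from each $Z_j$ to $Z_{j+1}$.
\end{proof}

\subsection{Grid permutations}
Let $m,n\geq2$ and $N:=4mn$. We label the positions $1,\dots,N$ by triples $(x,y,i)\in[m]\times[n]\times[4]$. They are ordered first by $x$, and for fixed $x$ as
\[
 (x,1,1),\dots,(x,n,1),\quad
 \underbrace{(x,1,2),(x,1,3),\dots,(x,n,2),(x,n,3)}_{\text{the window of $x$}},\quad
 (x,1,4),\dots,(x,n,4).
\]
We label the values $1,\dots,N$ by the same triples in a different way. They are ordered first by $y$, and for fixed $y$ as
\[
 (1,y,1),\dots,(m,y,1),\quad
 \underbrace{(1,y,2),(1,y,3),\dots,(m,y,2),(m,y,3)}_{\text{the window of $y$}},\quad
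 (1,y,4),\dots,(m,y,4).
\]
In both orders, the four triples with given $(x,y)$ appear in increasing order of $i$. Let $P_x$ be the interval of positions with first coordinate $x$, and let $V_y$ be the interval of values with second coordinate $y$.

For a family $\pi=(\pi_{xy})$ of elements of $S_4$, let $[\pi]\in S_N$ send the position $(x,y,i)$ to the value $(x,y,\pi_{xy}(i))$.

\begin{lemma}\label{lem:grid}
For any two families $\pi$ and $\rho$, we have
\[
 F_{[\pi],[\rho]}=\prod_{x,y}F_{\pi_{xy},\rho_{xy}}\qquad\text{and}\qquad
 \ell([\pi],[\rho])=\sum_{x,y}\ell(\pi_{xy},\rho_{xy}).
\]
\end{lemma}
\begin{proof}
Both entries of the column $(x,y,i)$ lie in $V_y$, so columns with different $y$ are concordant. By (R1), we may sort the columns by $y$ without changing the relative order of columns with the same $y$. The result is a direct sum of $n$ pairs in $S_{4m}$. In each summand, the positions are ordered lexicographically by $(x,i)$.

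Now invert both permutations in a summand. Then columns with different $x$ are concordant. Sorting them by $x$ in the same way gives the direct sum of the pairs $(\pi_{xy}^{-1},\rho_{xy}^{-1})$. We conclude by (R4).
\end{proof}

\begin{lemma}\label{lem:table}
The polynomials $F_{\pi,\rho}$ take the following values.
\[
\begin{array}{c|cccc}
 &\pi=2143&\pi=2413&\pi=3142&\pi=3412\\\hline
 \rho=3412&1&1&1&1\\
 \rho=4231&1&1&1&0
\end{array}
\]
\end{lemma}
\begin{proof}
We have $F_{3412,4231}=0$ by (R3) with $i=\theta=2$. By (R1), $F_{2143,4231}=F_{1234,2413}$. This equals $1$ by Lemma~\ref{lem:boolean}, since $2413=s_3s_1s_2$. In the other six cases, $\pi\leq\rho$ and $\ell(\pi,\rho)\leq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Identify $X$ with a subset of $[m]$ and $Y$ with a subset of $[n]$. Let $u_0$ be the grid permutation all of whose blocks are $2143$. Let $v_0$ be the grid permutation whose block at $(x,y)$ is $4231$ if $x\in X$ and $y\in Y$ are adjacent, and $3412$ otherwise.

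Write $A_x,B_x,D_x$ for the permutations attached to the window of $x$, and $A'_y,B'_y,D'_y$ for those attached to the window of $y$. For $S\subset X$, let $A_S:=\prod_{x\in S}A_x$; the factors commute. Define $B_S$, $D_S$, and, for $T\subset Y$, $A'_T$, $B'_T$, $D'_T$ in the same way. We set
\begin{equation}\label{eq:uv}
 u:=(A'_Y)^{-1}\,u_0\,A_X,\qquad v:=(B'_Y)^{-1}\,v_0\,B_X.
\end{equation}

\emph{The vertices of $X$.} Let $p:=(A'_Y)^{-1}u_0$ and $w:=(B'_Y)^{-1}v_0$. We claim that $(p,w)$ is adapted to the window of each $x\in X$, with bands $V_1,\dots,V_n$.

The permutations $A'_Y$ and $B'_Y$ preserve each $V_y$, so the entries of $p$ and $w$ at a position $(x,y,i)$ lie in $V_y$. In particular, both $p$ and $w$ have $4(x-1)+1$ entries from each band to the left of the window of $x$. The entries of $u_0$ at the positions $(x,y,2)$ and $(x,y,3)$ are the values $(x,y,1)<(x,y,4)$. These values are fixed by $A'_Y$. This proves the claim.

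Adaptedness to one window is not affected by permuting the entries within the other windows. We may therefore apply Proposition~\ref{prop:vertex} to the vertices of $X$ one at a time, obtaining
\begin{equation}\label{eq:X}
 F_{u,v}=\sum_{S\subset X}t^{|S|}F_{pD_S,w}.
\end{equation}

\emph{The vertices of $Y$.} Fix $S\subset X$. Passing to inverses gives
\[
 F_{pD_S,w}=F_{(u_0D_S)^{-1}A'_Y,\ v_0^{-1}B'_Y}.
\]
The permutation $u_0D_S$ is a grid permutation with blocks $2143$ and $2413$. In both of these blocks, the value $2$ is in position $1$ and the value $3$ is in position $4$. So, by the same count as above, the pair $((u_0D_S)^{-1},v_0^{-1})$ is adapted to the window of each $y\in Y$, with bands $P_1,\dots,P_m$. We apply Proposition~\ref{prop:vertex} to each $y\in Y$ and pass to inverses again. Since $D'_T$ is an involution, \eqref{eq:X} becomes
\begin{equation}\label{eq:XY}
 F_{u,v}=\sum_{S\subset X}\ \sum_{T\subset Y}t^{|S|+|T|}\,F_{D'_Tu_0D_S,\ v_0}.
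\end{equation}

\emph{The edges.} The permutation $D'_Tu_0D_S$ is a grid permutation. Its block at $(x,y)$ is $3412$ if $x\in S$ and $y\in T$, and is one of $2143$, $2413$, $3142$ otherwise. By Lemmas~\ref{lem:grid} and~\ref{lem:table}, $F_{D'_Tu_0D_S,v_0}$ equals $0$ if some edge of $G$ joins $S$ to $T$, and equals $1$ if not. Hence~\eqref{eq:XY} says that $F_{u,v}=I(G;t)$. In particular, $u\leq v$.

By Lemma~\ref{lem:grid}, $\ell(u_0,v_0)=2mn+|E(G)|$. By Proposition~\ref{prop:vertex}, $\ell(u,v)$ exceeds this by $n|X|+m|Y|$, which is $2mn$ when $|X|,|Y|\geq2$. \qed

\begin{example}
For the $4$-cycle, we have $m=n=2$ and
\begin{align*}
 u_0&=[3,11,1,7,9,15,4,12,5,13,2,8,10,16,6,14],\\
 v_0&=[7,15,3,4,11,12,1,9,8,16,5,6,13,14,2,10].
\end{align*}
The windows are $\{3,4,5,6\}$ and $\{11,12,13,14\}$, both for positions and for values. On each window, $A$ acts as $2143$ and $B$ acts as $3412$. Formula~\eqref{eq:uv} then gives the permutations~\eqref{eq:running}, which have lengths $52$ and $72$.
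\end{example}

\section{Coefficients of $R$-polynomials}

In this section, we derive the remaining statements about symmetric groups by choosing suitable graphs in Theorem~\ref{thm:main}.

\subsection{Limit shapes}
\begin{proof}[Proof of Theorem~\ref{thm:shape}]
We begin with~(2). Finitely supported measures are dense in the weak topology, so it suffices to treat $\mu=\sum_{j=0}^r w_j\delta_{c_j}$ with $r\geq1$, $c_0>c_1>\dots>c_r$, and all $w_j>0$. Let $\lambda:=\log_2(3/2)$ and $\kappa:=\lambda/2-1/6>0$.

Since $\lambda$ is irrational, the integers $x$ for which $\lambda x$ lies in a given nonempty open arc modulo $1$ have bounded gaps. We may therefore choose positive integers $x_j,y_j$ for $1\leq j\leq r$, depending on a parameter $L\to\infty$, so that
\begin{equation}\label{eq:xy}
 \frac{x_j}{L}\to\frac{c_{j-1}-c_j}{\kappa}\qquad\text{and}\qquad
 \lambda x_j-y_j\to\log_2\frac{w_j}{w_{j-1}}.
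\end{equation}
Take disjoint sets $X_j,Y_j$ of sizes $x_j,y_j$. Join every vertex of $X_i$ to every vertex of $Y_j$ whenever $j\leq i$, and attach a new leaf to every vertex of $X_1\cup\dots\cup X_r$. The resulting graph $G$ is bipartite. For the corresponding permutations $u\leq v$, the variable $K_{u,v}$ is distributed as the size of a uniformly random independent set of $G$.

For $0\leq j\leq r$, let $\mathcal A_j$ be the family of independent sets that avoid $X_{j+1},\dots,X_r$ and $Y_1,\dots,Y_j$. Its generating function is
\[
 (1+2t)^{x_1+\dots+x_j}\,(1+t)^{(x_{j+1}+y_{j+1})+\dots+(x_r+y_r)}.
\]
Define the \emph{type} of an independent set to be the largest $j$ such that the set meets $X_j$, or $0$ if there is none. The sets of type $0$ form $\mathcal A_0$. For $j\geq1$, the sets of type $j$ are the members of $\mathcal A_j$ that meet $X_j$. They make up a fraction $1-(2/3)^{x_j}\to1$ of $\mathcal A_j$. By~\eqref{eq:xy},
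\[
 |\mathcal A_j|/|\mathcal A_{j-1}|=2^{\lambda x_j-y_j}\to w_j/w_{j-1}.
\]
So a uniformly random independent set has type $j$ with probability tending to $w_j$.

The size of a uniformly random member of $\mathcal A_j$ is a sum of $O(L)$ independent Bernoulli variables. Its mean $M_j$ satisfies
\[
 M_{j-1}-M_j=\frac{y_j}{2}-\frac{x_j}{6}=\kappa x_j+O(1)=(c_{j-1}-c_j)L+o(L).
\]
By Chebyshev's inequality, the law of $(K_{u,v}-M_0)/L+c_0$ converges to $\mu$. This proves~(2).

For~(1), take $\mu$ uniform on $\{0,1,\dots,r\}$. For $c\in\frac12\mathbb Z$, let $J_c$ be the set of integers $k$ with $|(k-M_0)/L+r-c|<\frac14$. These intervals are disjoint, and each has $L/2+O(1)$ elements. The probability that $K_{u,v}\in J_c$ tends to $1/(r+1)$ for $c=0,1,\dots,r$, and to $0$ for $c\notin\mathbb Z$. Let $i_p$ maximize $a_k$ on $J_p$, and let $j_p$ minimize $a_k$ on $J_{p-1/2}$. Then $a_{j_p}/\min(a_{i_{p-1}},a_{i_p})\to0$ as $L\to\infty$.
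\end{proof}

\subsection{The binomial bound}
For a graph $G$, let $G^{(k)}$ be obtained by replacing each vertex with $k$ pairwise non-adjacent copies, and each edge with a complete bipartite graph. If $G$ is bipartite, then so is $G^{(k)}$. We have
\begin{equation}\label{eq:twins}
 I(G^{(k)};t)=I\bigl(G;(1+t)^k-1\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
Let $H$ be the $6$-cycle, so that $I(H;t)=1+6t+9t^2+2t^3$. The graph $G:=H^{(6)}$ has two parts of size $18$ and has $216$ edges. Let $\eps:=(3/4)^6<0.18$. By~\eqref{eq:twins},
\[
 \gamma:=I(G;-\tfrac14)=I(H;\eps-1)=3(1-\eps)^2-1+2\eps^3>3\cdot0.82^2-1>1.
\]
Theorem~\ref{thm:main} gives a pair in $S_{1296}$ with length difference $1512$ and with $F=I(G;t)$. Let $(u,v)$ be the direct sum of $r\geq1$ copies of this pair, and let $\ell:=\ell(u,v)=1512r$. Setting $q=-1$ in~\eqref{eq:F_dfn} and using (R4), we find
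\[
 \sum_{k=0}^\ell\bigl|[q^k]R_{u,v}(q)\bigr|\ \geq\ |R_{u,v}(-1)|=2^\ell\gamma^r=\gamma^r\sum_{k=0}^\ell\binom{\ell}{k}.
\]
Hence the theorem holds with $c:=\gamma^{1/1512}$.
\end{proof}

\subsection{Complexity}
\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Unwinding~\eqref{eq:rec} along a reduced word for $v$ shows that $\Rt_{u,v}(1)=F_{u,v}(1)$ is in $\#\mathrm P$. Counting the independent sets of a bipartite graph is $\#\mathrm P$-complete~\cite{PB}, and the permutations~\eqref{eq:uv} can be written down in polynomial time. This gives the first statement.

For the second, let $t_0:=q/(q-1)^2>0$. By~\eqref{eq:F_dfn} and~\eqref{eq:twins}, the value $R_{u,v}(q)$ for the graph $G^{(k)}$ determines $I(G;(1+t_0)^k-1)$. Taking $k=1,\dots,|V(G)|+1$, we recover $I(G;t)$ by interpolation.
\end{proof}

\section{Face numbers}

We now let $W$ be an arbitrary Coxeter group, and prove Theorem~\ref{thm:Coxeter} and Corollary~\ref{cor:char}. Inequalities between polynomials are understood coefficientwise.

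\subsection{Simplicial complexes}
The next lemma is a special case of a known monotonicity property of $\Rt$-polynomials. We include a short proof.

\begin{lemma}\label{lem:mono}
If $s$ is a simple reflection and $us>u$, then $F_{us,w}\leq F_{u,w}$ for all $w\in W$.
\end{lemma}
\begin{proof}
We induct on $\ell(w)$. For $w=e$, we have $F_{us,e}=0$. Otherwise, choose a simple reflection $r$ with $w':=rw<w$, and use the left version of~\eqref{eq:rec}.

If $ru<u$, then comparing lengths gives $ru<rus<us$. Hence $F_{us,w}=F_{rus,w'}\leq F_{ru,w'}=F_{u,w}$.

If $ru>u$ and $rus>us$, then $rus>ru$. Hence
\[
 F_{us,w}=F_{us,w'}+tF_{rus,w'}\leq F_{u,w'}+tF_{ru,w'}=F_{u,w}.
\]

If $ru>u$ and $rus<us$, then $\ell(rus)=\ell(u)$ and $\ell(ru)=\ell(us)$. This forces $ru=us$ by~\cite[Lemma~7.2]{Hum}. Hence $F_{us,w}=F_{u,w'}\leq F_{u,w}$.
\end{proof}

We use the Kruskal--Katona theorem~\cite{Kru,Kat} in the following form. Suppose that $f=\sum_k f_kt^k$ is the face polynomial of a simplicial complex. For each $k$, take the first $f_k$ of the $k$-element sets of positive integers in colexicographic order. Then these sets form a simplicial complex $\Delta(f)$. Note that $g\leq f$ implies $\Delta(g)\subset\Delta(f)$.

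\begin{proof}[Proof of Theorem~\ref{thm:Coxeter}(1)]
We regard $0$ as the face polynomial of the complex with no faces, and prove the statement for all $u,v$ by induction on $\ell(v)$. The case $v=e$ is clear, and so is the first case of~\eqref{eq:rec}. In the second case, $F_{u,v}=f+tg$, where $f:=F_{u,vs}$ and $g:=F_{us,vs}$ are face polynomials by induction. By Lemma~\ref{lem:mono}, $\Delta(g)\subset\Delta(f)$. Therefore
\[
 \Delta(f)\cup\{\sigma\cup\{0\}\mid\sigma\in\Delta(g)\}
\]
is a simplicial complex, and its face polynomial is $f+tg$.
\end{proof}

\subsection{Right-angled groups}
\begin{proof}[Proof of Theorem~\ref{thm:Coxeter}(2)]
Let $G$ have vertex set $[n]$. Let $W$ be generated by involutions $s_0,s_1,\dots,s_n$, subject only to the relations $s_is_j=s_js_i$ for non-adjacent vertices $i,j\in[n]$. By Tits' solution of the word problem~\cite[Theorem~3.3.1]{BB}, a word is reduced unless commutations can make two equal letters adjacent, and any two reduced words for the same element are related by commutations. Since $s_0$ commutes with no other generator, the word
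\[
 v:=s_1\cdots s_n\,s_0\,s_1\cdots s_n
\]
is reduced.

For $S\subset[n]$, let $x_S$ be the product of the $s_i$, $i\in S$, in decreasing order of $i$. Apply~\eqref{eq:rec} to the last $n$ letters of $v$, starting from $u=e$. The second case occurs every time, so
\[
 F_{e,v}=\sum_{S\subset[n]}t^{|S|}F_{x_S,\,s_1\cdots s_ns_0}.
\]
By the subword property, $x_S\leq s_1\cdots s_ns_0$ if and only if $x_S$ equals the product of the same generators in increasing order. This happens exactly when $S$ is independent. The result now follows from Lemma~\ref{lem:boolean}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
For~(1), write $a_{k+1}=\binom{x}{k+1}$ with real $x\geq k+1$. Theorem~\ref{thm:Coxeter}(1) and Lov\'asz's form of the Kruskal--Katona theorem~\cite[Problem~13.31]{Lov} give $a_k\geq\binom xk$. The number $\binom xk^{1/k}$ is the geometric mean of the first $k$ terms of the decreasing sequence $(x-i+1)/i$, so it is at least $\binom{x}{k+1}^{1/(k+1)}$.

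For~(2), we use joins of unions of cliques, following Alavi--Malde--Schwenk--Erd\H os~\cite{AMSE}. The disjoint union of $j$ cliques of size $n$ has independence polynomial $(1+nt)^j$, and $I(G;t)-1$ is additive under joins of graphs. By the Hilbert--Waring theorem~\cite{Hil}, there is a $g=g(d)$ such that, for each $j\leq d$, every nonnegative integer is a sum of $g$ $j$-th powers of nonnegative integers. Let $C_d:=d\,2^dg$. By Theorem~\ref{thm:Coxeter}(2), it suffices to find integers $n_{j,i}\geq0$ with
\[
 F=1+\sum_{j=1}^d\sum_{i=1}^g\bigl((1+n_{j,i}t)^j-1\bigr).
\]
Comparing coefficients, we need
\[
 \sum_{i=1}^g n_{k,i}^k=a_k-\sum_{j>k}\binom jk\sum_{i=1}^g n_{j,i}^k\qquad\text{for $k=d,d-1,\dots,1$}.
\]
We solve these equations in the indicated order. For $j>k$, the integers already chosen satisfy $n_{j,i}\leq a_j^{1/j}\leq a_k^{1/k}/C_d$. So the subtracted sum is at most $d\,2^dg\,a_k/C_d^k\leq a_k$. The right-hand side is thus a nonnegative integer, and the $n_{k,i}$ exist.
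\end{proof}

\section{Examples and problems}

\subsection{Example: a non-unimodal $\Rt$-polynomial}\label{sec:explicit}
Following~\cite{BK}, let $G$ be obtained from the complete bipartite graph $K_{100,59}$ by attaching a leaf to each vertex in the part of size $100$. Then $G$ has parts of sizes $100$ and $159$, and it has $6000$ edges. Theorem~\ref{thm:main} gives $u\leq v$ in $S_{63600}$ with
\[
 \Rt_{u,v}(z)=\sum_{k=0}^{159}a_k\,z^{69600-2k},\qquad a_k=(2^k-1)\binom{100}{k}+\binom{159}{k}.
\]
As computed in~\cite{BK}, we have $a_{67}\approx5.00\cdot10^{46}$, $a_{74}\approx4.48\cdot10^{46}$, and $a_{79}\approx4.73\cdot10^{46}$. We have not tried to minimize the size of the symmetric group.

\subsection{Non-bipartite graphs}
Theorem~\ref{thm:Coxeter}(2) and Corollary~\ref{cor:char}(2) use infinite groups, and we do not know whether they hold for symmetric groups. The proof of Theorem~\ref{thm:main} needs two color classes, one for each side of multiplication. Complete graphs are a natural test case.

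\begin{problem}
Is it true that for every $n$ there are permutations $u\leq v$ with $F_{u,v}=1+nt$?
\end{problem}

\subsection{Quivers and lower intervals}
The open Richardson variety of the pair~\eqref{eq:uv} carries a cluster structure~\cite{GLSBS}. By Theorem~\ref{thm:main}, its point count agrees, up to a power of $q-1$, with that of an acyclic cluster variety of really full rank whose underlying graph is $G$. In another direction, the permutation $u$ in~\eqref{eq:uv} is never the identity.

\begin{problem}\
\begin{itemize}
\item Is the mutable part of the quiver of the pair~\eqref{eq:uv} mutation equivalent to an orientation of $G$?
\item Is $F_{e,v}$ unimodal for every permutation $v$?
\end{itemize}
\end{problem}

\begin{thebibliography}{AMSE87}

\bibitem[AMSE87]{AMSE} Y.~Alavi, P.~J. Malde, A.~J. Schwenk, and P.~Erd\H os. The vertex independence sequence of a graph is not constrained. \emph{Congr. Numer.}, 58:15--23, 1987.

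\bibitem[BB05]{BB} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter groups}. Graduate Texts in Mathematics 231. Springer, 2005.

\bibitem[BK13]{BK} A.~Bhattacharyya and J.~Kahn. A bipartite graph with non-unimodal independent set sequence. \emph{Electron. J. Combin.}, 20(4):Paper 11, 2013.

\bibitem[Bre98a]{Bre_DM} F.~Brenti. Kazhdan--Lusztig and $R$-polynomials from a combinatorial point of view. \emph{Discrete Math.}, 193:93--116, 1998.

\bibitem[Bre98b]{Bre_bounds} F.~Brenti. Upper and lower bounds for Kazhdan--Lusztig polynomials. \emph{European J. Combin.}, 19:283--297, 1998.

\bibitem[Bre24]{Bre_open} F.~Brenti. Some open problems on Coxeter groups and unimodality. arXiv:2410.09897, 2024.

\bibitem[Deo85]{Deo} V.~V. Deodhar. On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells. \emph{Invent. Math.}, 79:499--511, 1985.

\bibitem[Dye93]{Dyer} M.~J. Dyer. Hecke algebras and shellings of Bruhat intervals. \emph{Compositio Math.}, 89:91--115, 1993.

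\bibitem[Gae26]{Gaetz} C.~Gaetz. A counterexample to a log-concavity conjecture of Brenti. arXiv:2608.13836, 2026.

\bibitem[GL22]{GL_plabic} P.~Galashin and T.~Lam. Plabic links, quivers, and skein relations. arXiv:2208.01175, 2022.

\bibitem[GLSS22]{GLSBS} P.~Galashin, T.~Lam, M.~Sherman-Bennett, and D.~Speyer. Braid variety cluster structures, I: 3D plabic graphs. arXiv:2210.04778, 2022.

\bibitem[Hil09]{Hil} D.~Hilbert. Beweis f\"ur die Darstellbarkeit der ganzen Zahlen durch eine feste Anzahl $n$-ter Potenzen (Waringsches Problem). \emph{Math. Ann.}, 67:281--300, 1909.

\bibitem[Hum90]{Hum} J.~E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

\bibitem[Kat68]{Kat} G.~O.~H. Katona. A theorem of finite sets. In \emph{Theory of graphs (Tihany, 1966)}, pages 187--207. Academic Press, 1968.

\bibitem[KL79]{KL} D.~Kazhdan and G.~Lusztig. Representations of Coxeter groups and Hecke algebras. \emph{Invent. Math.}, 53:165--184, 1979.

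\bibitem[Kob13]{Kob} M.~Kobayashi. Inequalities on Bruhat graphs, $R$- and Kazhdan--Lusztig polynomials. \emph{J. Combin. Theory Ser. A}, 120(2):470--482, 2013.

\bibitem[Kru63]{Kru} J.~B. Kruskal. The number of simplices in a complex. In \emph{Mathematical optimization techniques}, pages 251--278. University of California Press, 1963.

\bibitem[Lov93]{Lov} L.~Lov\'asz. \emph{Combinatorial problems and exercises}. North-Holland, second edition, 1993.

\bibitem[LS21]{LS2} T.~Lam and D.~E. Speyer. Cohomology of cluster varieties. II. Acyclic case. arXiv:2111.12759, 2021.

\bibitem[PB83]{PB} J.~S. Provan and M.~O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. \emph{SIAM J. Comput.}, 12(4):777--788, 1983.

\bibitem[Pol99]{Polo} P.~Polo. Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups. \emph{Represent. Theory}, 3:90--104, 1999.

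\end{thebibliography}

\end{document}
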